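\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[compress]{cite}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SO}{\mathrm{SO}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE On the exact reduction and the degrees of freedom of\\[0.25em]
spontaneously broken Conformal Gravity\par}
\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
What does a spontaneously broken $\SO(2,4)$ gauge theory of gravity describe when neither a branch condition nor a torsion constraint is imposed? Nandi, Kouniatalis, Stefas and Zoupanos recently reduced such a theory to Weyl gravity on a branch where the Yang--Mills and Higgs sectors do not source the special-conformal connection. We remove this restriction and eliminate the connection in closed form, for arbitrary torsion and an arbitrary radial Higgs profile. The source-free branch turns out to contain no torsion-free solution, and the torsion-free reduction is Einstein--Weyl gravity coupled to a scalar. We then carry out the nonlinear constraint analysis of the complete theory. On regular data it has $45$ local degrees of freedom, or $51$ when the scalar $6$-plet is included, against six for Weyl gravity. Around maximally symmetric vacua we find the graviton and three further spin--2 fields, whose masses we obtain exactly. With the $15$-plet alone, no de Sitter vacuum has all three above the Higuchi bound. The $6$-plet can lift all of them above it, but the kinetic matrix of the tensor modes has signature $(2,2)$ for all couplings.
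\end{abstract}

\section{Introduction}

The description of gravity by a gauge connection offers a common language for spacetime and internal symmetries. In the constructions of MacDowell and Mansouri~\cite{MM} and of Stelle and West~\cite{SW}, Einstein gravity is the broken phase of an (anti-)de Sitter gauge theory. Gauging the conformal group leads instead to Weyl gravity, once the torsion is set to zero and the special-conformal connection is replaced by the Schouten tensor~\cite{KTN,CFF}; see Ref.~\cite{HL} for a review. This gauge theory is also the gravitational sector of a recent unification programme~\cite{SZ}.

Nandi, Kouniatalis, Stefas and Zoupanos~\cite{NKSZ} have made the construction dynamical, by adding a Yang--Mills term and a propagating adjoint Higgs field to the MacDowell--Mansouri term. They showed that the special-conformal connection still obeys an algebraic equation. On the \emph{source-free branch}, where the two new sectors drop out of that equation, they recovered Weyl gravity and its massless and partially massless spin--2 modes. They did not determine whether this branch is populated, and they left the Hamiltonian analysis open.

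Related work has concentrated on vanishing torsion. The Yang--Mills current of the normal conformal connection is the Bach tensor~\cite{KL}. Wheeler~\cite{Wheeler} varied the whole connection in a curvature-squared action and studied its torsion-free solutions, while Andrianopoli et al.~\cite{ADGR} enforce vanishing torsion with a multiplier. Closest to our setting, Gegenberg, Rahmati and Seahra~\cite{GRS1} derived the $\SO(2,4)$ Yang--Mills equations with sources, analysed the torsion-free sector, and deferred both torsion and the canonical analysis. They also noticed, in cosmology, that a special-conformal source proportional to the metric produces Einstein's equations~\cite{GRS2}. We shall find that the Higgs vacuum is exactly such a source.

Several neighbouring theories have been studied with torsion. They include polynomial conformal actions with an adjoint scalar~\cite{ZW}, two tetrads sharing one connection~\cite{AS}, and the Hamiltonian form of (anti-)de Sitter Yang--Mills models~\cite{MP,CLV}. Massive spin--2 torsion modes are familiar from Poincar\'e gauge theory~\cite{NRR,BC}. To our knowledge, neither the constraint structure nor the spin--2 spectrum of the complete theory of Ref.~\cite{NKSZ} has been obtained.

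Our first step is to eliminate the special-conformal connection without a branch condition. The result, Eq.~\eqref{eq:Lred}, shows that the source-free branch requires non-zero torsion and therefore contains no maximally symmetric vacuum.

Our second step is to count the degrees of freedom at the nonlinear level. Under one explicit open condition on the data there are $30+n_s$ of them, where $n_s$ is the number of real scalars. The special-conformal connection carries independent initial data, even though its own equation is algebraic.

Finally, we determine the spin--2 spectrum with the torsion retained, before and after the second breaking. The masses are given in Eqs.~\eqref{eq:odd} and \eqref{eq:even}. They show that the $15$-plet alone cannot satisfy the Higuchi bound strictly, and that the $6$-plet can.

Section~2 fixes the theory. Sections~3, 4 and 5 contain the elimination, the constraint analysis and the spectrum. Section~6 treats the Higuchi bound and the second breaking, and Sec.~7 concludes. Component calculations are collected in the appendices.

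\section{Background: the dynamical conformal gauge theory}

\subsection{Connection and curvatures}

We take $\eta_{ab}=\mathrm{diag}(-,+,+,+)$. A vector in the $6$ is written $\Sigma=(\rho,\Sigma^a,\sigma)$, with norm $(\Sigma,\Sigma)=2\rho\sigma+\Sigma^a\Sigma_a$. In this representation
\begin{equation}
A=\tfrac12\omega^{ab}M_{ab}+\chi D+e^aP_a+f^aK_a
=\begin{pmatrix}-\chi&-f_b&0\\ e^a&\omega^a{}_b&f^a\\ 0&-e_b&\chi\end{pmatrix}.
\label{eq:A}
\end{equation}
The special-conformal connection $f^a$ is twice the field $b^a$ of Ref.~\cite{NKSZ}, up to a sign convention. All our signs follow from Eq.~\eqref{eq:A}. The components of $\cF=\dd A+A\wedge A$ are
\begin{align}
T^a&=D^{(\omega)}e^a+\chi\wedge e^a,&
F^{ab}&=R^{ab}(\omega)-e^a\wedge f^b-f^a\wedge e^b,\nonumber\\
S^a&=D^{(\omega)}f^a-\chi\wedge f^a,&
H&=\dd\chi-e^a\wedge f_a .
\end{align}
The vierbein is invertible and $g_{\mu\nu}=e_\mu{}^ae_{\nu a}$. We write $f^a=f^a{}_be^b$, $F^{ab}=\frac12F^{ab}{}_{cd}e^c\wedge e^d$ and $F_{bd}=F^a{}_{bad}$, with the same conventions for the other curvatures. The square of a tensor means its full contraction with itself, and $\simeq$ denotes equality up to a total derivative.

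The invariant bilinear form $\langle X_1,X_2\rangle=\frac12\tr X_1X_2$ gives
\begin{equation}
\langle A,A\rangle=\chi^2-\tfrac12\omega_{ab}\omega^{ab}-2e^af_a .
\label{eq:killing}
\end{equation}
We denote by $t$ the invariant symmetric cubic form, proportional to $\epsilon_{ABCDEF}X_1^{AB}X_2^{CD}X_3^{EF}$.

\subsection{The action and its symmetries}

The scalar multiplet $\Psi$ is either the adjoint $\Phi$, with $n_s=15$, or the pair $(\Phi,\Sigma)$, with $n_s=21$. Its kinetic form is $\Psi\cdot\Psi=Z\langle\Phi,\Phi\rangle+Z'(\Sigma,\Sigma)$, and $V$ is any invariant potential. The action is
\begin{equation}
S=\int t(\Phi,\cF\wedge\cF)+\int\dd^4x\sqrt{-g}\left[-2\alpha\langle\cF_{\mu\nu},\cF^{\mu\nu}\rangle-\tfrac12D_\mu\Psi\cdot D^\mu\Psi-V(\Psi)\right].
\label{eq:S}
\end{equation}
We assume throughout that $\alpha$, $Z$ and $Z'$ are non-zero. The theory of Ref.~\cite{NKSZ} has $\alpha=1/(16g_{\rm YM}^2)$ and $Z=1$.

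The action is invariant under diffeomorphisms and under local Lorentz and special-conformal transformations, since the last two leave $g_{\mu\nu}$ unchanged. Local translations change the metric and are not symmetries. Local dilatations rescale it, so they preserve the first two terms of Eq.~\eqref{eq:S} but not the scalar terms.

For an aligned Higgs field $\Phi=\varphi(x)D$ one has $D\Phi=\dd\varphi\,D-\varphi e^aP_a+\varphi f^aK_a$. With $\Sigma=0$ the Lagrangian becomes
\begin{align}
\cL={}&\alpha\left(F_{abcd}^2-2H_{ab}^2+4T_{abc}S^{abc}\right)-a\,\cE(F)-\tfrac12Z(\partial\varphi)^2-Z\varphi^2\tr f-V,\label{eq:Laligned}\\
\cE(F)={}&F_{abcd}F^{cdab}-4F_{ab}F^{ba}+(F^a{}_a)^2,\qquad a=\lambda\varphi .\nonumber
\end{align}
The constant $\lambda$ fixes the normalization of $t$. In the vacuum, $a$ is the coupling $a_{\rm CG}$ of Ref.~\cite{NKSZ}. The Higgs kinetic term is \emph{linear} in $f$, because $\langle K_a,K_b\rangle=0$.

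\section{Exact elimination of the special-conformal connection}

\paragraph{Arbitrary scalar configurations.}
Reference~\cite{NKSZ} establishes the algebraic character of $f$ using the projected MacDowell--Mansouri term. The unprojected term also contains products $F^{ab}\wedge S^c$, and hence terms of the form $f\partial f$. We first check that these do not spoil the conclusion.

Write $A=A_{(0)}+\mathsf f$ with $\mathsf f=f^aK_a$. The $K_a$ commute, so $\cF=\cF_{(0)}+D_{(0)}\mathsf f$ and the action is quadratic in $f$. Derivatives in the linear terms are removed by partial integration. In $D_{(0)}\mathsf f$ the derivative lies along $K_a$, and the remaining components lie along $M_{ab}$ and $D$. Counting dilatation weights gives
\[
\langle K,K\rangle=\langle K,M\rangle=\langle K,D\rangle=0,\qquad t(\,\cdot\,,K,K)=0 .
\]
The quadratic Yang--Mills term therefore contains no $\partial f$. The same holds for
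\begin{equation}
t(\Phi,D_{(0)}\mathsf f,D_{(0)}\mathsf f)\simeq-t(D_{(0)}\Phi,\mathsf f,D_{(0)}\mathsf f)+t(\Phi,\mathsf f,[\cF_{(0)},\mathsf f]).
\end{equation}
The scalar kinetic terms are algebraic in $f$. Thus the $f$ equation is linear and algebraic for every $\Psi$.

\paragraph{Off-shell form of the complete action.}
For any tensor $X_{ab}$ define
\[
(\eta\wedge X)_{abcd}=\eta_{ac}X_{bd}-\eta_{ad}X_{bc}-\eta_{bc}X_{ad}+\eta_{bd}X_{ac}.
\]
Decompose $R_{abcd}(\omega)=W_{abcd}+(\eta\wedge\cP)_{abcd}$, where $W$ is traceless and $\cP_{ab}=\frac12(R_{ab}-\frac16R\,\eta_{ab})$ is the non-symmetric Schouten tensor of $\omega$. With $X=\cP-f$ we have $F=W+\eta\wedge X$ and $F_{ab}=2X_{ab}+\eta_{ab}\tr X$. It follows that
\begin{align}
F_{abcd}^2&=W_{abcd}^2+8X_{ab}X^{ab}+4(\tr X)^2,\nonumber\\
\cE(F)&=W_{abcd}W^{cdab}-8X_{ab}X^{ba}+8(\tr X)^2 .
\label{eq:squares}
\end{align}
The other two curvature terms are controlled by
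\begin{equation}
B_{ab}=(\dd\chi)_{ab}-2\cP_{[ab]},\qquad
J^{ab}=e_\nu{}^b\,(\nabla_\mu+\chi_\mu)T^{a\mu\nu},
\end{equation}
where $\nabla$ acts with the Levi-Civita connection on Greek indices and with $\omega$ on Latin ones. Indeed, $H_{ab}=B_{ab}+2X_{[ab]}$ and $T_{abc}S^{abc}\simeq-2f_{ab}J^{ab}$.

Let a hat denote the symmetric traceless part. Equation~\eqref{eq:Laligned} then becomes
\begin{align}
\cL\simeq\cL_0&+8(\alpha+a)\hat X_{ab}^2-8aX_{[ab]}^2+6(\alpha-a)(\tr X)^2\nonumber\\
&+8\alpha X_{ab}\left(J^{ab}-B^{ab}\right)+Z\varphi^2\tr X,
\label{eq:offshell}
\end{align}
where the $f$-independent part is
\begin{equation}
\cL_0=\alpha W_{abcd}^2-aW_{abcd}W^{cdab}-2\alpha B_{ab}^2-8\alpha\cP_{ab}J^{ab}-\tfrac16Z\varphi^2R(\omega)-\tfrac12Z(\partial\varphi)^2-V .
\end{equation}

\paragraph{Algebraic solution and reduced action.}
The determinant of the Hessian in $X$ is proportional to $(\alpha+a)^9a^6(\alpha-a)$. The solution is therefore unique exactly where $a\notin\{0,\pm\alpha\}$, which we assume in the rest of this section. It is
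\begin{equation}
\hat X_{ab}=-\frac{\alpha\hat J_{ab}}{2(\alpha+a)},\qquad
X_{[ab]}=\frac{\alpha}{2a}\left(J_{[ab]}-B_{ab}\right),\qquad
\tr X=-\frac{Z\varphi^2+2\alpha\tr J}{12(\alpha-a)} .
\label{eq:Xsol}
\end{equation}
Substitution gives
\begin{equation}
\cL_{\rm red}=\cL_0-\frac{2\alpha^2}{\alpha+a}\hat J_{ab}^2+\frac{2\alpha^2}{a}\left(J_{[ab]}-B_{ab}\right)^2-\frac{\left(Z\varphi^2+2\alpha\tr J\right)^2}{24(\alpha-a)} .
\label{eq:Lred}
\end{equation}
This holds for arbitrary $e$, $\omega$, $\chi$ and $\varphi(x)$. By continuity, the Hessian remains invertible for scalar configurations that are close to an aligned one, together with their first derivatives.

\paragraph{The source-free branch requires torsion.}
On the branch of Ref.~\cite{NKSZ}, the MacDowell--Mansouri term is stationary in $f$ by itself. By Eq.~\eqref{eq:squares} this means $X=0$, and Eq.~\eqref{eq:Xsol} then demands
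\begin{equation}
2\alpha\tr J=-Z\varphi^2\neq0 .
\end{equation}
Since $J$ vanishes when $T^a$ does, no torsion-free solution lies on the branch. Maximal symmetry forces $T^a=0$, so the branch contains no de Sitter, Minkowski or anti-de Sitter vacuum.

\paragraph{Torsion-free reduction.}
Suppose now that $T^a=0$ is imposed. Appendix~A shows that $W$ becomes the Weyl tensor $C$ of $g$, that $B_{ab}=0$, and that $\chi$ is auxiliary with $\chi=\dd\ln|\varphi|$. Equation~\eqref{eq:Lred} reduces to
\begin{equation}
\cL_{T=0}=(\alpha-\lambda\varphi)\,C_{abcd}^2-\frac Z6\varphi^2R(g)-\frac{3Z}2(\partial\varphi)^2-V-\frac{Z^2\varphi^4}{24(\alpha-\lambda\varphi)} .
\label{eq:EW}
\end{equation}
For constant $\varphi=v$ this is Einstein--Weyl gravity, and the Einstein--Hilbert coefficient $-Zv^2/6$ cannot vanish in the broken phase.

A torsion-free solution of the unconstrained theory with $\Phi=vD$ must also be stationary for this action. Its metric can therefore solve the Bach equation of Weyl gravity only if it is an Einstein metric.

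\section{The complete theory has $30+n_s$ degrees of freedom}

We now return to Eq.~\eqref{eq:S}, with no condition on the torsion, the orientation of the scalars or the value of $\lambda$.

\paragraph{Legendre transformation.}
Choose a spacelike foliation with metric $\gamma_{ij}=e_i{}^ae_{ja}$. The unit normal $n^a$ depends only on $e_i{}^a$, and the lapse and shift are defined by $e_0{}^a=Nn^a+N^ie_i{}^a$. They are thus linear in $e_0{}^a$.

The MacDowell--Mansouri density has the form $\langle\vartheta^i,\cF_{0i}\rangle$, where $\langle\vartheta^i,\,\cdot\,\rangle\propto\epsilon^{ijk}t(\Phi,\cF_{jk},\,\cdot\,)$. The symmetry of $t$ implies $\langle\vartheta^i,\cF_{ji}\rangle=0$. The momenta conjugate to $A_i$ and $\Psi$ are
\begin{equation}
\pi^i=\frac{8\alpha\sqrt\gamma}{N}\gamma^{ij}\left(\cF_{0j}-N^k\cF_{kj}\right)+\vartheta^i,\qquad
p=\frac{\sqrt\gamma}{N}\left(D_0\Psi-N^iD_i\Psi\right).
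\label{eq:momenta}
\end{equation}
Both invariant bilinear forms are non-degenerate, so all $45+n_s$ velocities can be solved for. In particular, the $f$--$f$ block of the velocity Hessian vanishes, as found in Ref.~\cite{NKSZ}, but the $e$--$f$ block is invertible. The Hamiltonian is
\begin{equation}
\mathsf H=\int\dd^3x\left[N\left(E_{\rm YM}+E_{\rm kin}+E_{\rm grad}+E_{\rm pot}\right)+N^i\mathsf H_i-\langle A_0,D_i\pi^i\rangle-p\cdot(A_0\Psi)\right],
\label{eq:H}
\end{equation}
with
\begin{align}
E_{\rm YM}&=\frac{\gamma_{ij}\langle\pi^i-\vartheta^i,\pi^j-\vartheta^j\rangle}{16\alpha\sqrt\gamma}+2\alpha\sqrt\gamma\,\langle\cF_{ij},\cF^{ij}\rangle,&
\mathsf H_i&=\langle\pi^j,\cF_{ij}\rangle+p\cdot D_i\Psi,\nonumber\\
E_{\rm kin}&=\frac{p\cdot p}{2\sqrt\gamma},\qquad E_{\rm grad}=\tfrac12\sqrt\gamma\,D_i\Psi\cdot D^i\Psi,&
E_{\rm pot}&=\sqrt\gamma\,V .
\end{align}
It is linear in all fifteen components of $A_0$.

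\paragraph{The scale constraint.}
The action has only fourteen gauge symmetries. We restore the fifteenth by the usual Stueckelberg device, replacing $g$ with $\Omega^2g$ in the scalar terms. Local dilatations are then a symmetry, with $\Omega>0$ transforming so that $\Omega^2g$ is invariant.

The gauge $\Omega=1$ is reached algebraically and returns Eq.~\eqref{eq:S}. No equation is lost, since the Noether identity for dilatations expresses the $\Omega$ equation through the others. The two theories are therefore equivalent.

In Eq.~\eqref{eq:H} the scalar energy becomes
\begin{equation}
E(\Omega)=\Omega^{-2}E_{\rm kin}+\Omega^2E_{\rm grad}+\Omega^4E_{\rm pot},
\end{equation}
and $\Omega$ appears nowhere else. Its equation is $E'(\Omega)=0$, which at $\Omega=1$ reads $E_{\rm grad}=E_{\rm kin}-2E_{\rm pot}$. Using this relation,
\begin{equation}
E''(1)=6E_{\rm kin}+2E_{\rm grad}+12E_{\rm pot}=8\left(E_{\rm kin}+E_{\rm pot}\right).
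\end{equation}
We call the data \emph{regular} if this is nowhere zero. In the gauge $\Omega=1$, with $D_n$ the normal derivative, the condition is
\begin{equation}
\tfrac12D_n\Psi\cdot D_n\Psi+V\neq0 .
\label{eq:regular}
\end{equation}
Near regular data, the implicit function theorem determines $\Omega$ as a local function of the canonical variables, independent of $A_0$. After its elimination,
\begin{equation}
\mathsf H=\int\dd^3x\,A_0^I\,\mathcal C_I,\qquad I=1,\dots,15 .
\end{equation}
Each constraint $\mathcal C_I$ contains the divergence of the corresponding component of $\pi^i$, and no other derivative of a momentum. The fifteen constraints are therefore independent.

\paragraph{Closure and counting.}
Collect the gauge parameters as $\epsilon^I=(\xi^\mu,\varepsilon)$, where $\xi^\mu$ generates diffeomorphisms and $\varepsilon$ takes values in the span of $M_{ab}$, $D$ and $K_a$. Time derivatives of the parameters occur only in
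\begin{equation}
\delta A_0=A_\mu\dot\xi^\mu+\dot\varepsilon+\dots\equiv\mathcal R\,\dot\epsilon+\dots .
\end{equation}
The $15\times15$ matrix $\mathcal R$ is block triangular, with diagonal blocks $e_\mu{}^a$ and the identity. It is thus invertible.

Let $\mathsf E$ be the Euler--Lagrange expression of $A_0$. The Noether identities state that $\partial_t(\mathcal R^{T}\mathsf E)$ is a linear combination of Euler--Lagrange expressions and their spatial derivatives. Impose Hamilton's equations and the $\Omega$ equation, leaving $A_0$ arbitrary. Then $\mathsf E_I=-\mathcal C_I$, and all other Euler--Lagrange expressions vanish.

It follows that $\{\mathcal C_I,\mathsf H\}=0$ whenever all the $\mathcal C_J$ vanish on the slice. This holds for every $A_0$ with $N>0$, and hence by linearity for every $A_0$. The constraints are therefore first class, and no further ones arise.

Each first-class constraint removes one canonical pair~\cite{HT}. On regular data the number of local degrees of freedom is
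\begin{equation}
45+n_s-15=30+n_s .
\label{eq:count}
\end{equation}
This is $45$ with the $15$-plet and $51$ with both multiplets. Weyl gravity has six~\cite{Riegert}.

The count is compatible with the algebraic equation for $f$. The source $J^{ab}$ contains $\ddot e_i{}^a$, so the equations obtained by varying $f_i{}^a$ are the evolution equations of the vierbein. Eliminating $f$ trades its initial data for the higher derivatives in the $J^2$ terms of Eq.~\eqref{eq:Lred}.

\section{de Sitter expansion and spin--2 factorization}

\paragraph{Vacua.}
Consider constant scalars on a maximally symmetric background,
\begin{equation}
\Phi=vD,\quad\Sigma=\sigma(-c,0,1),\quad\chi=0,\quad T^a=0,\quad f^a=c\,e^a,\quad R^{ab}=k\,e^a\wedge e^b,
\label{eq:vacuum}
\end{equation}
with $v\neq0$ and $\Lambda=3k$. Here $D\Sigma=0$, so the combination of $e$ and $f$ made heavy by the $6$-plet vanishes. The results for the $15$-plet alone are obtained by putting $\sigma=0$. Define
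\begin{equation}
x=k-2c,\qquad r=\frac{a}{\alpha}=\frac{\lambda v}{\alpha},\qquad\nu=\frac{Z'\sigma^2}{8\alpha}.
\end{equation}

Hold the scalars and $\chi$ fixed, and write $f_{ab}=c\,\eta_{ab}+\psi_{ab}$ and $F=\frac x2\eta\wedge\eta+Y$. Then $Y^{ab}{}_{ab}=R(\omega)-12k-6\tr\psi$. With $V_0$ the vacuum value of $V$, one finds without approximation
\begin{align}
\cL={}&4(\alpha-a)x\left[R(\omega)-12k+6x\right]-4Zv^2c-V_0-\left[24(\alpha-a)x+Zv^2\right]\tr\psi+\cL_2,\label{eq:expand}\\
\cL_2={}&\alpha Y_{abcd}^2-a\,\cE(Y)+4\alpha\left[c\,T_{abc}^2+T_{abc}(D^{(\omega)}\psi)^{abc}-2\psi_{[ab]}^2-\nu\psi_{ab}^2\right].\nonumber
\end{align}
The term $\cL_2$ is at least quadratic in the fluctuations. The $f$ and $e$ equations therefore reduce to
\begin{equation}
24(\alpha-a)x=-Zv^2,\qquad V_0=-2Zv^2c .
\label{eq:vaceq}
\end{equation}
When these hold, $\cL=4(\alpha-a)x\,[R(\omega)-6k]+\cL_2$. The scalar equations are
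\begin{equation}
\partial_\varphi V=-24\lambda x^2-8Zvc,\qquad\partial_\Sigma V=0,
\label{eq:vacscalar}
\end{equation}
and the remaining equations hold by symmetry.

Every such vacuum has $x\neq0$ and $r\neq1$. The left side of Eq.~\eqref{eq:regular} equals $\frac32V_0$, so the count \eqref{eq:count} applies near every vacuum with $V_0\neq0$.

\paragraph{Quadratic action.}
On transverse-traceless (TT) tensors define
\begin{equation}
\Delta=-\tfrac12(\bar\square-2k),\qquad\Pi=\Delta+k .
\end{equation}
A spin--2 field of mass $m$ has $\Delta=-m^2/2$ and $\Pi=-\mu/2$, where
\begin{equation}
\mu=m^2-\frac{2\Lambda}{3}.
\end{equation}
Thus $\mu=0$ is the partially massless value. On de Sitter space, $\mu>0$ is the range of unitary five-helicity representations~\cite{Higuchi,DW}.

Let $h$, $\psi$, $u$ and $w$ be TT, and put
\begin{equation}
\delta e^a=\tfrac12h^a{}_b\bar e^b,\qquad\omega=\omega(e)+Q[u]+{\star}Q[w],\qquad Q[u]_{abc}=\bar\nabla_{[b}u_{a]c}.
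\label{eq:ansatz}
\end{equation}
Here $\omega(e)$ is the Levi-Civita connection, and $\star$ dualizes the first pair of indices. Appendix~B gives, at quadratic order,
\begin{align}
\sqrt{g/\bar g}\,[R(\omega)-6k]&\simeq\tfrac12\left(-h\Delta h+u\Pi u-w\Pi w\right),\nonumber\\
Y_{abcd}^2&\simeq2(h+u)\Delta\Pi(h+u)+2(\Delta h+\Pi u-2\psi)^2-2w\Pi(\Delta+\Pi)w,\nonumber\\
\cE(Y)&\simeq2(h+u)\Delta\Pi(h+u)-2(\Delta h+\Pi u-2\psi)^2+2k\,w\Pi w,\nonumber\\
T_{abc}^2&\simeq u\Pi u-w\Pi w,\qquad T_{abc}(D^{(\omega)}\psi)^{abc}\simeq-2u\Pi\psi .
\label{eq:blocks}
\end{align}
Inserting these in Eq.~\eqref{eq:expand} and using $k=x+2c$, we obtain
\begin{align}
\frac{\cL^{(2)}}{4\alpha}={}&h\Delta[\Delta+(1-r)c]h+2h\Delta\Pi u+u\Pi(\Pi+rc)u-w\Pi(\Pi+rc)w\nonumber\\
&-2(1+r)\psi\Delta h-2(2+r)\psi\Pi u+(2+2r-\nu)\psi^2 .
\label{eq:L2}
\end{align}

\paragraph{Field equations and masses.}
As shown in Appendix~B, covariance implies that the equations for $\chi$ and for all the scalars hold identically on the ansatz \eqref{eq:ansatz}. It also implies that the $\omega$ equation has the form $Q[E_u]+{\star}Q[E_w]=0$, with $E_u$ and $E_w$ TT.

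Varying $u$ and $w$ in Eq.~\eqref{eq:L2} produces $\Pi E_u$ and $-\Pi E_w$. The overall factor $\Pi$ comes from the parametrization and must be divided out. The full linearized equations are therefore satisfied if
\begin{equation}
\begin{pmatrix}\Delta&0&0\\0&1&0\\0&0&1\end{pmatrix}\mathcal M\begin{pmatrix}h\\u\\\psi\end{pmatrix}=0,\qquad(\Pi+rc)\,w=0,
\label{eq:eom}
\end{equation}
where
\begin{equation}
\mathcal M=\begin{pmatrix}\Delta+(1-r)c&\Pi&-(1+r)\\ \Delta&\Pi+rc&-(2+r)\\ -(1+r)\Delta&-(2+r)\Pi&2+2r-\nu\end{pmatrix}.
\end{equation}
Expanding along the last row,
\begin{align}
\det\mathcal M={}&(2+2r-\nu)\,c\,[\Pi-rx-r(1+r)c]\nonumber\\
&-\Delta\Pi-r(1+r)^2c\,\Delta-(1-r)(2+r)^2c\,\Pi .
\end{align}

The solution $\Delta h=0$, $u=w=\psi=0$ is the massless graviton. The parity-odd field $w$ has
\begin{equation}
\mu_{\rm o}=2rc .
\label{eq:odd}
\end{equation}
Putting $\Delta=\Pi-x-2c$ and $\Pi=-\mu/2$ in $\det\mathcal M=0$, we find two parity-even fields. Their values $\mu_\pm$ are the roots of
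\begin{equation}
\mu^2+2\left[x+r(1+r)c-\nu c\right]\mu+4rc\left[(1-r^2)x-\nu\bigl(x+(1+r)c\bigr)\right]=0 .
\label{eq:even}
\end{equation}
The Hessian of Sec.~3 has not been inverted here, so these formulas also hold at $r=0$ and $r=-1$. Appendix~C checks them by a separate calculation.

\paragraph{Completeness and kinetic signs.}
For $k\ge0$, use spatially flat slices and decompose all perturbations by helicity. The scalars, $A_0$ and the gauge parameters have no helicity-two part. For each of the helicities $\pm2$ there remain exactly four gauge-invariant, unconstrained variables. They are the spatial TT parts of
\[
\delta e_i{}^j,\qquad\delta f_i{}^j,\qquad s_i{}^j=\delta\omega_i{}^{0j},\qquad q_i{}^j=\tfrac12\epsilon^{jkl}\delta\omega_{ikl}.
\]
Only the Yang--Mills term is quadratic in their velocities. By Eq.~\eqref{eq:killing}, it is a positive multiple of
\begin{equation}
\alpha\left(-2\,\delta\dot e\,\delta\dot f+\dot s^2-\dot q^2\right).
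\label{eq:signature}
\end{equation}
This form is non-degenerate and has signature $(2,2)$, whatever the couplings and the potential. The quadratic Hamiltonian of the tensor modes is therefore unbounded both above and below. Their solution space has dimension eight for each helicity and non-zero momentum.

Each of the four fields found above supplies two such solutions. These are non-zero, because $Q[u]=0$ would force the spatial curl of a helicity-two $u$ to vanish. When the four masses are distinct, the solutions belong to different eigenvalues of the quadratic Casimir of the isometry group and are independent. They then exhaust the tensor sector.

\section{The Higuchi bound and the second breaking}

\paragraph{The partially massless value.}
With the $15$-plet alone, $\nu=0$ and
\begin{equation}
\mu_{\rm o}\,\mu_+\mu_-=8r^2c^2(1-r^2)\,x .
\end{equation}
Since $x\neq0$ and $r\neq1$, a field sits at the partially massless value if and only if $V_0=0$, $a=0$ or $a=-\alpha$. For $V_0=0$ the four squared masses are $0$, $0$, $2\Lambda/3$ and $2\Lambda/3$.

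Imposing $T^a=0$ does not restore the Weyl spectrum. For $r\neq-1$, setting $u=w=0$ in Eq.~\eqref{eq:L2} and eliminating $\psi$ leaves
\[
\cL^{(2)}=2(\alpha-a)\,h\Delta(\Delta+2c)h .
\]
The second field then has $m^2=-2V_0/(Zv^2)$ and $\mu=-2x\neq0$. At $V_0=0$ it degenerates with the graviton, which is the point of critical gravity~\cite{LP}.

\paragraph{The $15$-plet alone cannot satisfy the bound.}
Let $\nu=0$, and suppose that $\mu_{\rm o}$, $\mu_+$ and $\mu_-$ are all real and positive. Equations~\eqref{eq:odd} and \eqref{eq:even} then require
\begin{equation}
rc>0,\qquad(1-r^2)x>0,\qquad x+r(1+r)c<0 .
\end{equation}
If $|r|<1$, the first two conditions contradict the third. If $|r|=1$, the second condition fails. Hence $|r|>1$ and $x<0$.

For $r<-1$ we have $c<0$, so $k=x+2c<0$. For $r>1$ we have $c>0$, and the third condition gives
\[
k<(2-r-r^2)c<0 .
\]
In both cases the background is anti-de Sitter.

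Thus \emph{every de Sitter or Minkowski vacuum of the $15$-plet theory has, besides the graviton, a spin--2 field whose $m^2$ is either non-real or at most $2\Lambda/3$.} The inequality is strict unless $V_0=0$, $a=0$ or $a=-\alpha$. The conclusion holds for every potential and for either sign of $\alpha$ and $Z$.

\paragraph{The $6$-plet removes this obstruction.}
Take $c>0$ and
\begin{equation}
r=\tfrac12,\qquad x=-\tfrac74c,\qquad\nu=6 .
\end{equation}
Then $k=c/4>0$, and
\begin{equation}
\mu_{\rm o}=c,\qquad\mu_\pm=\Bigl(7\pm\sqrt{49-\tfrac38}\,\Bigr)c .
\end{equation}
All three values are positive and distinct, and this persists in an open set of parameters.

The example is realized with $\alpha>0$, $Z=Z'=1$, $v^2=21\alpha c$, $\sigma^2=48\alpha$ and $\lambda v=\alpha/2$. The remaining vacuum equations prescribe only the value and first derivatives of $V$ at one point. They can be met by a polynomial in $\langle\Phi,\Phi\rangle$ and $(\Sigma,\Sigma)$.

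\paragraph{What the second breaking leaves unchanged.}
Let $\nu\to\infty$ with $r$, $x$ and $c\neq0$ fixed. One root of Eq.~\eqref{eq:even} grows as $2\nu c$. The other tends to $-2r[x+(1+r)c]$, and $\mu_{\rm o}$ does not move. A large $6$-plet expectation value therefore makes only one of the three extra spin--2 fields heavy.

The signature in Eq.~\eqref{eq:signature} is also unaffected, so even the example above contains ghosts. Einstein gravity can describe the tensor sector only at energies well below all three masses.

\section{Discussion and conclusions}

We have analysed the dynamical conformal gauge theory of Ref.~\cite{NKSZ} without its source-free assumption. The special-conformal equation is algebraic for every scalar configuration, and for an aligned Higgs field the elimination gives Eq.~\eqref{eq:Lred}. The Higgs kinetic term acts as a source proportional to the metric. It excludes all torsion-free solutions from the source-free branch and induces an Einstein--Hilbert term.

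An algebraic equation for the connection does not remove its canonical data. The complete theory has $45$ degrees of freedom on regular data, and $51$ with the $6$-plet. Its tensor sector consists of four spin--2 fields, with the masses derived in Sec.~5. Placing all three extra fields above the Higuchi bound on de Sitter space is impossible with the $15$-plet alone, and possible once the $6$-plet is added.

These results are classical and have three limitations. The constraint count does not cover data that violate Eq.~\eqref{eq:regular}, in particular the vacua with $V_0=0$. The closed form \eqref{eq:Lred} assumes an aligned Higgs field, although the count does not. We have also not computed the masses in the spin--1 and spin--0 sectors. Those sectors cannot remove the tensor ghosts, which follow from the signature of the invariant bilinear form. A ghost-free version of the theory must therefore change the gauge kinetic term or constrain the connection.

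\appendix

\section{The torsion-free connection}

The equation $T^a=0$ gives $\omega^{ab}=\omega^{ab}(e)+e^a\chi^b-e^b\chi^a$. The curvature of this connection differs from the Riemann tensor by a term of the form $\eta\wedge(\,\cdot\,)$. Hence $W=C$ and
\begin{equation}
\cP_{ab}=P_{ab}(g)-\nabla_b\chi_a+\chi_a\chi_b-\tfrac12\eta_{ab}\chi^2 ,
\end{equation}
where $P(g)$ is the Riemannian Schouten tensor and $\nabla$ is now the Levi-Civita derivative. The antisymmetric part gives $B_{ab}=0$, and the trace gives $R(\omega)=R(g)-6\nabla\!\cdot\!\chi-6\chi^2$.

The field $\chi$ therefore enters Eq.~\eqref{eq:Lred} only through
\begin{equation}
Z\varphi^2\left(\nabla\!\cdot\!\chi+\chi^2\right)\simeq Z(\varphi\chi-\partial\varphi)^2-Z(\partial\varphi)^2 .
\end{equation}
Eliminating it gives Eq.~\eqref{eq:EW}.

\section{Linearized identities on the maximally symmetric background}

\paragraph{Covariant operators on TT tensors.}
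A covariant linear differential operator is built from $\bar\nabla$, $\bar g$ and at most one $\epsilon$. Commuting two derivatives gives a term of lower order and the same type. We may therefore argue by induction on the order, treating the derivatives as commuting.

On a TT tensor $u$, every trace, divergence or antisymmetrization of its two indices vanishes. No scalar, vector or two-form can then be constructed. The only symmetric tensors are polynomials in $\Delta$ applied to $u$. The only rank-three tensors antisymmetric in a pair are $Q$ and ${\star}Q$ applied to such polynomials.

This proves the form of the field equations used in Sec.~5. It also shows that a bilinear in TT tensors containing a single $\epsilon$ is a total derivative. Hence $w$ does not mix with $h$, $u$ or $\psi$.

\paragraph{Torsion terms.}
For TT tensors $\bar\nabla^a\bar\nabla_bu_{ac}=4k\,u_{bc}$, and so
\begin{equation}
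Q[u]_{abc}Q[\psi]^{abc}\simeq\tfrac12u(-\bar\square+4k)\psi=u\Pi\psi .
\end{equation}
The contorsion $Q=Q[u]+{\star}Q[w]$ is traceless and obeys $Q_{[abc]}=0$. It follows that
\[
T_{cab}=Q_{abc},\qquad R(\omega)\simeq R(g)+\tfrac12Q_{abc}^2 .
\]
We also have $(D^{(\omega)}\psi)_{cab}=-2Q[\psi]_{abc}$ at linear order, and the Lorentzian dual reverses the sign of a square.

For a TT metric perturbation, the linearized traceless Ricci tensor is $\Delta h$. The second-order part of $\sqrt{g/\bar g}\,[R(g)-6k]$ is $-\frac12h\Delta h$; see, for example, Ref.~\cite{NKSZ}. These facts give the first and last lines of Eq.~\eqref{eq:blocks}.

\paragraph{Curvature terms.}
The variation of the Levi-Civita connection under $\delta e^a=\frac12h^a{}_b\bar e^b$ is $Q[h]$. The corresponding variation of $R^{ab}-k\,e^a\wedge e^b$ is $C[h]+\frac12\eta\wedge\Delta h$, where $C[h]$ is the linearized Weyl tensor.

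A contorsion $Q[u]$ changes the connection in the same way but leaves $e$ fixed. It therefore contributes $C[u]+\frac12\eta\wedge(\Delta+k)u$. Altogether,
\begin{equation}
Y=C[h+u]+\eta\wedge\left(\tfrac12\Delta h+\tfrac12\Pi u-\psi\right)+{\star}\left(C[w]+\tfrac12\eta\wedge\Pi w\right).
\end{equation}
Write $R_{ab}(g)=3k\,g_{ab}+\mathcal S_{ab}$. The Gauss--Bonnet identity gives
\[
C_{abcd}^2\simeq2\left[\mathcal S_{ab}^2-\tfrac13(\tr\mathcal S)^2-2k\,(R-6k)\right],
\]
and hence $C[h]^2\simeq2h\Delta\Pi h$. The remaining two lines of Eq.~\eqref{eq:blocks} now follow from Eq.~\eqref{eq:squares}, together with the fact that $\star$ reverses the sign of both $Y_{abcd}^2$ and $\cE(Y)$.

\section{A homogeneous check of the mass formulas}

For $k=0$, so that $x=-2c\neq0$, the masses can be obtained without the potentials $u$ and $w$. Take $e^0=\dd t$, $f^0=c\,\dd t$ and
\[
e^i=e^{\beta_i}\dd x^i,\qquad f^i=(c+\psi_i)e^i,\qquad\omega^i{}_0=s_ie^i,\qquad\omega^{ij}=\sum_l\epsilon^{ijl}q_l\,\dd x^l,
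\]
with no sum on $i$. Each triple $\beta$, $\psi$, $s$, $q$ depends only on time and sums to zero. Put $\tau=\dot\beta-s$. Direct substitution in Eq.~\eqref{eq:S} gives, for each component,
\begin{align}
\frac{\cL^{(2)}}{8\alpha}\simeq{}&\tfrac12\dot s^2-(1-r)c\,s^2+(1+r)s\dot\psi+\left(1+r-\tfrac\nu2\right)\psi^2\nonumber\\
&-\tau\left[\dot\psi+2(1-r)c\,s\right]-c\,\tau^2-\tfrac12\dot q^2+rc\,q^2 .
\end{align}
The field $q$ has $m^2=2rc$, and the cyclic variable $\beta$ gives the massless mode. At non-zero frequency the $\beta$ equation is $\partial\cL^{(2)}/\partial\tau=0$. Eliminating $\tau$ leaves a system for $(s,\psi)$ with characteristic equation
\begin{equation}
\left[m^2-2r(1-r)c\right]\left[m^2+2(2+2r-\nu)c\right]=8c\,m^2 .
\end{equation}
These results agree with Eqs.~\eqref{eq:odd} and \eqref{eq:even} at $x=-2c$.

\end{document}
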